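\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\def\Qbar{\overline{\mathbb Q}}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\O{\mathcal O}
\def\M{\mathbf M}
\def\F{\mathcal F}
\def\w{\mathbf w}
\def\ba{\mathbf a}
\def\f{\mathbf f}
\def\len{\operatorname{len}}
\def\ord{\operatorname{ord}}

\title{Independence of Mahler values and of values of $G$-functions near the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siegel's $G$-functions and Mahler's $M$-functions are power series with algebraic coefficients that satisfy, respectively, linear differential equations and linear equations in the operator $z\mapsto z^q$. Each class has its own Diophantine theory, and their values at algebraic points are expected to be unrelated. We prove this near the origin, for Mahler values of bounded complexity. If $G$-functions are linearly independent over the field of algebraic functions, then their values at a small algebraic point of large height satisfy no linear relation with such coefficients. The threshold does not depend on the heights of the Mahler equations, nor on those of the points where the $M$-functions are evaluated. In particular, given $m$, a number such as $\mathrm{Li}_2(1/b)$ with $b$ large cannot be generated, in any base, by an automaton with at most $m$ states and $m$ input letters.
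\end{abstract}

\maketitle

\section{Introduction}

Two classes of power series entered transcendental number theory in 1929, one with Siegel~\cite{Si} and the other with Mahler~\cite{Ma}. We view $\Qbar$ as a subfield of $\C$, and we write $\O$ for its ring of integers and $h$ for the absolute logarithmic Weil height. A series $F(x)=\sum_{l\ge0}u_lx^l\in\Qbar[[x]]$ is a \emph{$G$-function} if, for some $C>0$, it has the following properties.
\begin{enumerate}
\item[(i)] It satisfies a non-trivial linear differential equation over $\Qbar(x)$.
\item[(ii)] All conjugates of $u_l$ have modulus at most $C^{l+1}$.
\item[(iii)] The numbers $u_0,\dots,u_l$ have a common denominator at most $C^{l+1}$.
\end{enumerate}
A series $f(z)\in\Qbar[[z]]$ is an \emph{$M$-function} if
\begin{equation}\label{eq:mahler}
p_0(z)f(z)+p_1(z)f(z^q)+\cdots+p_m(z)f(z^{q^m})=0
\end{equation}
for some integers $q\ge2$, $m\geq1$ and some $p_i\in\Qbar[z]$ with $p_0\ne0$. Such a series has its coefficients in a number field, converges near $0$, and is meromorphic in the open unit disk (see~\cite{AFliou} and the references there). Its values at algebraic points of this disk are called \emph{$M$-values}. They include all real numbers whose expansion in an integer base is generated by a finite automaton~\cite{Co}.

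The basic result on values of general $G$-functions concerns points close to the origin. It is due to Galochkin~\cite{Ga} and Bombieri~\cite{Bo}, under a hypothesis later removed by D.~and G.~Chudnovsky~\cite{CC}. Here is its simplest form; see \cite[Chapter VII]{An} for algebraic points.

\begin{thm}[Galochkin, Bombieri, Chudnovsky]\label{thm:GBC}
Let $F_1,\dots,F_n\in\Q[[x]]$ be $G$-functions, algebraically independent over $\Q(x)$ and forming a solution of a linear differential system over $\Q(x)$. Let $\delta\geq 1$. If the integer $b$ is large enough, no non-zero polynomial of degree at most $\delta$ with rational coefficients vanishes at $(F_1(1/b),\dots,F_n(1/b))$.
\end{thm}

Much more is known about $M$-values. The relations between the values of a Mahler system at one point are described by the theorems of Nishioka~\cite{Ni}, Philippon~\cite{Ph}, and Adamczewski and Faverjon~\cite{AF17}. The last two authors also handled several points and several integers $q$ at once~\cite{AFsev,AFdisj}.

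One expects that a number which is both an $M$-value and the value of a $G$-function at an algebraic point must be algebraic. Neither theory addresses this problem. Mahler's method does not apply to $G$-functions, since a series belonging to both classes is rational~\cite{Be}. Theorem~\ref{thm:GBC} and its extensions require algebraic coefficients, and $M$-values have no exceptionally good algebraic approximations that could replace them, as they are never $U$-numbers~\cite{AFliou}. The closest earlier work we know of is that of Fischler and Rivoal~\cite{FRdig}. They bound from below the distance from $F(a/b)$ to the rationals whose denominator is essentially a power of $b$, and thereby limit the repetitions in the digits of this number, in a base tied to $b$.

We prove here that the coefficients in Theorem~\ref{thm:GBC} may be taken among $M$-values, provided that their complexity is bounded, just as the degree is. Let $\delta\ge2$ be an integer. An algebraic number $\xi$ is \emph{$\delta$-small} if
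$$
[\Q(\xi):\Q]\le\delta,\qquad 0<|\xi|<1,\qquad |\xi|\le e^{-h(\xi)/\delta}.
$$
For instance, $1/b$ is $\delta$-small for every integer $b\ge2$. An $M$-value has \emph{complexity at most $\delta$} if it can be written $f(\alpha)$, where $\alpha$ is $\delta$-small and $f$ satisfies~\eqref{eq:mahler} with $q,m,\deg p_i\le\delta$, the coefficients of $f$ and of the $p_i$ lying in a number field of degree at most $\delta$. Let $\M_\delta$ be the set of numbers $P(\theta_1,\dots,\theta_\delta)$, where the $\theta_i$ are $M$-values of complexity at most $\delta$, and $P$ is a polynomial of degree at most $\delta$ over a number field of degree at most $\delta$. No height is bounded in this definition, and the $\theta_i$ may involve different points $\alpha$ and different integers $q$. The union $\M$ of the sets $\M_\delta$ is the $\Qbar$-algebra generated by all $M$-values.

\begin{thm}\label{thm:main}
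Let $F_1,\dots,F_n$ be $G$-functions, linearly independent over the algebraic closure of $\C(x)$, and let $\delta\ge2$. There exists a number $h_0$, depending only on $F_1,\dots,F_n$ and $\delta$, with the following property. If $\xi$ is $\delta$-small and $h(\xi)\ge h_0$, then
$$
\mu_1F_1(\xi)+\cdots+\mu_nF_n(\xi)\ne0
$$
for all $\mu_1,\dots,\mu_n\in\M_\delta$, not all zero.
\end{thm}

Since $h_0$ depends on $\delta$, the general problem stated above remains open. The only deep result used in the proof is the following; see~\cite{CC}, \cite[Chapter VI]{An} or \cite[Chapter VIII]{DGS}.

\begin{thm}[Chudnovsky--Chudnovsky, 1985]\label{thm:CC}
Let $F_1,\dots,F_s$ be $G$-functions, linearly independent over $\Qbar(x)$ and forming a solution of a system $y'=By$ with $B\in M_s(\Qbar(x))$. Let $T\in\O[x]$ be non-zero and such that $TB\in M_s(\O[x])$. Set $B_0=I$ and $B_{l+1}=B_l'+B_lB$. Then there exist $C>0$ and positive integers $e_l\le C^{l+1}$ such that $e_lT^jB_j/j!\in M_s(\O[x])$ for all $j\le l$.
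\end{thm}

Theorem~\ref{thm:main} has two consequences worth recording. The first says that numerical relations with coefficients in $\M_\delta$ lift to functional relations.

\begin{cor}\label{cor:lift}
Let $F_1,\dots,F_n$ be $G$-functions such that $\C(x)$ is algebraically closed in $\C(x,F_1,\dots,F_n)$, and let $\delta\ge2$. The following holds for every $\delta$-small $\xi$ of large enough height. If a polynomial $P(X_1,\dots,X_n)$ of degree at most $\delta$, with coefficients in $\M_\delta$, vanishes at $(F_1(\xi),\dots,F_n(\xi))$, then there exists $Q\in\M[x,X_1,\dots,X_n]$ such that
$$
Q(\xi,X_1,\dots,X_n)=P(X_1,\dots,X_n)\quad\text{and}\quad Q(x,F_1(x),\dots,F_n(x))=0.
$$
\end{cor}

In the second, the base of numeration is arbitrary and unrelated to $b$.

\begin{cor}\label{cor:auto}
Let $F\in\Q[[x]]$ be a transcendental $G$-function, and let $\delta,m\ge2$. For every large enough integer $b$, the number $F(1/b)$ is not a quotient of two elements of $\M_\delta$, and there is no integer base in which its expansion is generated by a finite automaton with at most $m$ states and at most $m$ input letters.
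\end{cor}

The proof of Theorem~\ref{thm:main} has four steps. In Step~1, we express the $\mu_i$ as values of fixed power series at algebraic points that can be taken arbitrarily close to the origin. In Step~2, we turn a relation at $\xi$ into an identity along the solutions of a differential system. In Step~3, we construct an auxiliary function in both sets of variables. In Step~4, we extract from it a non-zero algebraic number, and Liouville's inequality bounds $h(\xi)$. The point is that the degree of the auxiliary function in the Mahler variables stays bounded while its degree in $x$ tends to infinity. A multiplicity estimate in the single variable $x$ is then enough, and no vanishing theorem is needed on the Mahler side. We end with the proofs of the corollaries, some remarks and three examples.

Several ingredients are borrowed. Replacing the iterated Mahler matrices by indeterminates, and using a polynomial in the putative relation as auxiliary function, are ideas of Loxton and van der Poorten~\cite{LvdP}, developed in~\cite{AFsev}. Differentiation is used to deal with singular points of Mahler systems in~\cite{AF17}. The indeterminates of Step~2 are akin to G.~Chudnovsky's graded Pad\'e approximations~\cite{Ch} (see also~\cite{FRroth}). The choice of the degree $A$ in Step~3 is Steinmetz's device~\cite{St}, and Lemma~\ref{lem:mult} is a variant of Shidlovskii's Wronskian argument~\cite[Chapter 3]{Sh}.

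\section{Step 1: Pushing the Mahler values towards the origin}

For a polynomial $Q$ with algebraic coefficients, let $\len(Q)$ be the maximum, over all Galois conjugates of $Q$, of the sum of the moduli of the coefficients. We shall use three standard facts (see \cite[Chapter 3]{Wa}). If $Q\in\O[X_1,\dots,X_r]$ is non-zero and the $\beta_i$ are algebraic, then
\begin{equation}\label{eq:hpoly}
h(Q(\beta_1,\dots,\beta_r))\le\log\len(Q)+\sum_{i=1}^r\deg_{X_i}(Q)\,h(\beta_i).
\end{equation}
If $\beta\in\Qbar^*$, then
\begin{equation}\label{eq:liouville}
\big|\log|\beta|\big|\le[\Q(\beta):\Q]\,h(\beta).
\end{equation}
If $Q\in\O[x]$ is non-zero, the sum of the heights of its roots is at most $\log\len(Q)$. In particular,
\begin{equation}\label{eq:roots}
h(\beta)\ord_\beta Q\le\log\len(Q)\qquad(\beta\in\Qbar).
\end{equation}

\begin{lem}\label{lem:mahler}
There is an integer $\nu\ge1$, depending only on $\delta$ and $n$, with the following property. Let $\mu_1,\dots,\mu_n\in\M_\delta$, and let $\w=(w_1,\dots,w_\nu)$ and $\ba=(a_1,\dots,a_\nu)$ be indeterminates. There exist a number field $\K_1$ of degree at most $\nu$ and elements $\Theta_1,\dots,\Theta_n$ of $\K_1[[\w]][\ba]$, convergent near $\w=0$ and of total degree at most $\nu$ in $\ba$, such that for every large enough real number $L$ there is a point $(\w_L,\ba_L)\in\K_1^{2\nu}$ satisfying:
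\begin{enumerate}
\item[(a)] $\Theta_i(\w_L,\ba_L)=\mu_i$ for $1\le i\le n$;
\item[(b)] each coordinate of $\w_L$ has modulus at most $e^{-L}$;
\item[(c)] each coordinate of $(\w_L,\ba_L)$ has height at most $\nu L$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider first one $M$-value $f(\alpha)$ of complexity at most $\delta$. By~\eqref{eq:mahler}, the column vector $\f(z)=(f(z),\dots,f(z^{q^{m-1}}))^T$ satisfies $p_0(z)\f(z)=U(z)\f(z^q)$, where $U$ is a matrix of polynomials of degree at most $\delta$. Iterating, we obtain
\begin{equation}\label{eq:iter}
\pi_k(z)\f(z)=U(z)U(z^q)\cdots U(z^{q^{k-1}})\,\f(z^{q^k}),\qquad \pi_k(z)=\prod_{j<k}p_0(z^{q^j}).
\end{equation}
The points $\alpha^{q^j}$ are distinct and non-zero, so the order $\ell$ of $\pi_k$ at $\alpha$ is at most $\deg p_0\le\delta$. For large $k$, we differentiate $\ell$ times the first row of~\eqref{eq:iter} and evaluate at $\alpha$, where $f$ is holomorphic. This gives
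\begin{equation}\label{eq:single}
f(\alpha)=\sum_{i=0}^{\delta}\frac{v_{k,i}(\alpha)}{\pi_k^{(\ell)}(\alpha)}\,\f^{(i)}(\alpha^{q^k}),
\end{equation}
where the $v_{k,i}$ are row vectors of polynomials of degree at most $2\delta q^k$, equal to zero for $i>\ell$. These polynomials and $\pi_k^{(\ell)}$ have lengths and a common denominator bounded by $e^{O(k)}$, and $\deg\pi_k\le\delta q^k$. By~\eqref{eq:hpoly}, the coordinates of $v_{k,i}(\alpha)/\pi_k^{(\ell)}(\alpha)$ have height at most $3\delta q^kh(\alpha)+O(k)$.

Given a large $L$, let $k$ be the least integer such that $|\alpha|^{q^k}\le e^{-L}$. Then $k=O(\log L)$ and
$$
h(\alpha^{q^k})=q^kh(\alpha)\le\delta q^k\log(1/|\alpha|)\le\delta qL\le\delta^2L.
$$
Thus~\eqref{eq:single} expresses $f(\alpha)$ as the value of $\sum_{i\le\delta}\ba_i\f^{(i)}(w)$, where the $\ba_i$ are rows of indeterminates, at a point with $|w|\le e^{-L}$ whose coordinates have height at most $4\delta^3L$.

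The $\mu_i$ are polynomials of degree at most $\delta$ in at most $n\delta$ such $M$-values. We use a separate set of indeterminates for each $M$-value, and we substitute the above expressions into these polynomials. The numbers of indeterminates, the degree in $\ba$ and the degree of the field generated by all the data are bounded in terms of $n$ and $\delta$. Adding unused indeterminates, evaluated at $0$, we obtain the statement.
\end{proof}

\section{Step 2: Propagating the relation along a differential system}

\subsection{The data attached to the $G$-functions}

Let $F_1,\dots,F_n$ be as in Theorem~\ref{thm:main}, with coefficients in a number field $\K_0$. Using some of their derivatives, we complete them into a basis $F_1,\dots,F_s$ of the $\K_0(x)$-vector space spanned by all their derivatives. The vector $\mathbf F=(F_1,\dots,F_s)^T$ satisfies a system $y'=By$ over $\K_0(x)$, to which Theorem~\ref{thm:CC} applies. We keep the notation $T$, $B_l$, $e_l$ of that theorem, with $T\in\K_0[x]$. The recurrence
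$$
T^{l+1}B_{l+1}=T(T^lB_l)'-lT'(T^lB_l)+(T^lB_l)(TB)
$$
shows that the entries of $T^lB_l/l!$ have degree at most $\tau l$ and length at most $e^{\tau l}$, for some $\tau$ depending only on $T$ and $B$.

Set $k=\C(x)$ and $\F=k(F_1,\dots,F_s)$. Let $\overline\F$ be an algebraic closure of $\F$, and let $\overline k$ be the algebraic closure of $k$ in $\overline\F$. By assumption, $F_1,\dots,F_n$ belong to some basis of $\overline\F$ over $\overline k$, which we fix. For $j\le n<l\le s$, let $u_{lj}\in\overline k$ be the coefficient of $F_j$ in the expansion of $F_l$ in this basis. We choose $r_0\in(0,1]$ such that:
\begin{itemize}
\item the $F_l$ are holomorphic in a neighbourhood of the disk $|x|\le r_0$;
\item the punctured disk $0<|x|\le r_0$ contains no zero of $T$, and no pole of the coefficients of the monic minimal polynomials of the $u_{lj}$ over $k$.
\end{itemize}

\subsection{The relation}

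From now until the end of Step~4, $\xi$ is a $\delta$-small number, $h=h(\xi)$, and we assume that
\begin{equation}\label{eq:relation}
\mu_1F_1(\xi)+\cdots+\mu_nF_n(\xi)=0
\end{equation}
for some $\mu_i\in\M_\delta$, not all zero. We must bound $h$.

We call a quantity \emph{bounded} if it is bounded in terms of $F_1,\dots,F_n$ and $\delta$ only, and $c_1,c_2,\dots$ denote positive numbers depending only on these data. Since $|\xi|\le e^{-h/\delta}$, we may assume that
\begin{equation}\label{eq:hlarge}
h\ge1\qquad\text{and}\qquad 3|\xi|/r_0\le e^{-h/(2\delta)}\le1/2.
\end{equation}
We apply Lemma~\ref{lem:mahler} to the $\mu_i$, and we let $\K$ be the field generated by $\K_0$, $\K_1$ and $\xi$. Its degree is at most $D:=\nu\delta[\K_0:\Q]$.

Set $t=x-\xi$, so that $k\subset\C((t))$. The matrix
\begin{equation}\label{eq:Y}
Y=\sum_{l\ge0}\frac{B_l(\xi)}{l!}\,t^l\in M_s(\K[[t]])
\end{equation}
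satisfies $Y'=BY$ and $Y(\xi)=I$, and it is holomorphic for $|t|<|\xi|$. Let $Z=(\det Y)Y^{-1}$ be its adjugate. Since $\mathbf F=Y\,\mathbf F(\xi)$, we have
\begin{equation}\label{eq:Z}
Z(\xi)=I,\qquad Z'=(\operatorname{tr}B)Z-ZB,\qquad Z\,\mathbf F=(\det Y)\,\mathbf F(\xi).
\end{equation}
Let $X=(X_{il})$ be an $s\times s$ matrix of indeterminates, and set
$$
\psi(x,X)=\sum_{i=1}^n\sum_{l=1}^s\mu_iX_{il}F_l(x)\in\F[X].
$$
By~\eqref{eq:relation} and~\eqref{eq:Z},
\begin{equation}\label{eq:vanish}
\psi(x,Z(x))=0\qquad\text{for }|t|<|\xi|.
\end{equation}
The next lemma shows that this vanishing disappears if $Z$ and $\mathbf F$ are kept in separate factors of a tensor product. Let $Q\mapsto\widetilde Q$ be the homomorphism of $\F$-algebras $\F[X]\to\C((t))\otimes_k\F$ that sends $X_{il}$ to $Z_{il}\otimes1$.

\begin{lem}\label{lem:nzd}
Multiplication by $\widetilde\psi$ is injective on $\C((t))\otimes_k\F$.
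\end{lem}

\begin{proof}
Let $E$ be an algebraic closure of $\C((t))$, with its $t$-adic valuation. We work in the larger ring $\mathcal B=E\otimes_k\overline\F$, which is reduced because the characteristic is zero. For each $k$-embedding $\sigma:\overline k\to E$, the quotient $\mathcal B_\sigma=E\otimes_{\overline k,\sigma}\overline\F$ of $\mathcal B$ is a domain, because $\overline k$ is algebraically closed. Modulo any prime ideal of $\mathcal B$, the algebraic closures of $k$ in $E$ and in $\overline\F$ have the same image. Hence every prime ideal contains the kernel of some map $\mathcal B\to\mathcal B_\sigma$, and $\mathcal B$ embeds into $\prod_\sigma\mathcal B_\sigma$. It is therefore enough to prove that $\widetilde\psi$ is non-zero in each $\mathcal B_\sigma$.

We have $\widetilde\psi=\sum_lz_l\otimes F_l$, where $z_l=\sum_i\mu_iZ_{il}\in\C[[t]]$. The constant term of $z_l$ is $\mu_l$ for $l\le n$, and $0$ for $l>n$. Our basis of $\overline\F$ over $\overline k$ is also a basis of $\mathcal B_\sigma$ over $E$. Choose $j$ with $\mu_j\neq0$. The coefficient of $F_j$ in the image of $\widetilde\psi$ is
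$$
z_j+\sum_{l>n}\sigma(u_{lj})z_l.
$$
By the choice of $r_0$, the $\sigma(u_{lj})$ are integral over $\C[[t]]$. This coefficient thus has valuation zero, and in particular it is non-zero.
\end{proof}

\section{Step 3: Constructing an auxiliary function}

\subsection{Choice of the parameters}

Let $V_j\subset\K((t))$ be the $\K(x)$-vector space spanned by the monomials of degree at most $j$ in the entries of $Z$, and let $m_j$ be its dimension. We choose monomials $g_1,g_2,\dots$ in the $X_{il}$ in such a way that, for every $j$, the first $m_j$ of them have degree at most $j$ and $g_1(Z),\dots,g_{m_j}(Z)$ form a basis of $V_j$. As the series $g_l(Z)$ have coefficients in $\K$, they remain linearly independent over $\C(x)$. Set
\begin{equation}\label{eq:lambda}
\lambda=2\delta\big(D(2\nu^2+\nu+1)+1\big),\qquad d=4\lambda^{\nu+1},\qquad\rho(j)=m_j\binom{j+\nu}{\nu}.
\end{equation}
We have $1\le\rho(j)\le(j+1)^{s^2+\nu}$, so $\rho$ cannot double at each step along a long initial segment of the multiples of $\nu d$. Hence there is a bounded integer $A\ge0$ such that
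\begin{equation}\label{eq:steinmetz}
\rho(N)\le2\rho(A),\qquad\text{where }N=A+\nu d.
\end{equation}

Let $\Delta\in\K[x]$ be a common denominator for the coordinates, in the above basis of $V_N$, of all monomials of degree at most $N$ in the entries of $Z$. For each monomial $g(X)$ of degree at most $N$, we define a vector $[g]\in\K[x]^{m_N}$ by
$$
\Delta\,g(Z)=\sum_{l\le m_N}[g]_l\,g_l(Z).
$$
By linearity, this defines $[Q]$ for every polynomial $Q$ of degree at most $N$ in $X$ with coefficients in a $\K[x]$-algebra. When $Q\in\F[X]$, we have $\Delta\widetilde Q=\sum_lg_l(Z)\otimes[Q]_l$, so $[Q]=0$ if and only if $\widetilde Q=0$. By Lemma~\ref{lem:nzd}, for each $j<d$, the $\F$-linear map $[Q]\mapsto[\psi^jQ]$, where $\deg Q\le N-j$, is well defined and injective. Taking a left inverse, we obtain a matrix $\Gamma_j$ with entries in $\F$ such that
\begin{equation}\label{eq:Gamma}
[Q]=\Gamma_j\,[\psi^jQ]\qquad\text{for all }Q\in\F[X]\text{ with }\deg Q\le N-j.
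\end{equation}

The last parameter is an integer $H$, which tends to infinity while everything introduced so far, including $\xi$ and the $\mu_i$, remains fixed. Implied constants in the symbol $O$ may depend on anything except $H$, and so may the meaning of ``$H$ large''.

\subsection{The construction}

Set
$$
\Psi(\w,\ba,x,X)=\sum_{i=1}^n\sum_{l=1}^s\Theta_i(\w,\ba)X_{il}F_l(x).
$$

\begin{lem}\label{lem:aux}
For $H$ large, there exist polynomials
$$
P_j=\sum_{l\le m_A}P_{j,l}(\w,\ba,x)\,g_l(X)\qquad(0\le j<d),
$$
not all zero, with coefficients in $\O\cap\K$ and of length at most $e^{c_1H}$, with the following properties.
\begin{enumerate}
\item[(a)] Each $P_{j,l}$ has degree less than $N$ in each $w_i$, total degree at most $A$ in $\ba$, and degree less than $H$ in $x$.
\item[(b)] If $R=\sum_{j<d}P_j\Psi^j$, every monomial occurring in $[R]\in\K[[\w,x]][\ba]^{m_N}$ is divisible by $x^{\lambda H}$ or by some $w_i^{\lambda N}$.
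\end{enumerate}
\end{lem}

\begin{proof}
Condition (a) leaves $dN^\nu H\rho(A)$ unknown coefficients. It also ensures that $R$ has degree at most $N$ in $\ba$ and at most $N$ in $X$. Condition (b) is therefore a system of $(\lambda N)^\nu\lambda H\rho(N)$ linear equations over $\K$. By~\eqref{eq:lambda} and~\eqref{eq:steinmetz}, this is at most half the number of unknowns.

The entries of the system are linear combinations of Taylor coefficients, of order less than $\lambda H$, of monomials of degree less than $d$ in $F_1,\dots,F_s$. Each combination has $O(1)$ terms, and its coefficients lie in a finite subset of $\K$ independent of $H$. Indeed, they come from the vectors $[g]$ and from finitely many Taylor coefficients of the $\Theta_i$. By properties (ii) and (iii) of $G$-functions, after multiplication by a common denominator the entries are algebraic integers with all conjugates at most $e^{cH+O(\log H)}$, where $c$ is bounded. Siegel's lemma over $\K$ gives a non-zero integral solution with all conjugates at most $e^{cH+O(\log H)}$. The lemma follows with $c_1=c+1$.
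\end{proof}

\section{Step 4: Bounding the height of $\xi$}

\subsection{Specializing the Mahler variables}

Set $L=Hh/N$, and consider the point $(\w_L,\ba_L)$ of Lemma~\ref{lem:mahler}. Let $\partial$ be a partial derivative with respect to $(\w,\ba)$, of minimal total order, such that the polynomials
$$
P_j^*(x,X)=(\partial P_j)(\w_L,\ba_L,x,X)\qquad(0\le j<d)
$$
are not all zero. Its order is less than $N$ in each $w_i$, and at most $A$ in $\ba$. By minimality, Leibniz's rule and Lemma~\ref{lem:mahler}(a),
\begin{equation}\label{eq:special}
(\partial R)(\w_L,\ba_L,x,X)=\sum_{j<d}P_j^*\psi^j=\psi^{j_0}S,\qquad S=\sum_{j_0\le j<d}P_j^*\psi^{j-j_0},
\end{equation}
where $j_0$ is the least index with $P^*_{j_0}\ne0$. Since the $g_l(Z)$ are linearly independent over $\K(x)$, the series
$$
\varphi=P_{j_0}^*(x,Z(x))\in\K[[t]]
$$
is non-zero. We write $\varphi=\gamma t^\kappa+\cdots$ with $\gamma\in\K^*$. We shall bound in turn $\kappa$, $|\gamma|$ and $h(\gamma)$.

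\subsection{A multiplicity estimate}

\begin{lem}\label{lem:mult}
Let $y'=Cy$ be a system of size $M$ such that $TC$ has entries in $\O[x]$, and let $c>0$. The following holds for $H$ large. Let $Q\in\O[x]^M$ be a row vector whose entries have degree less than $H$ and length at most $e^{cH}$, and let $y$ be any solution of the system near $\xi$ such that $Qy\ne0$. Then
$$
h(\xi)\ord_\xi(Qy)\le(Mc+1)H.
$$
\end{lem}

\begin{proof}
Set $Q_0=Q$ and $Q_{i+1}=T(Q_i'+Q_iC)$, so that $Q_i\hat y=(T\frac{d}{dx})^i(Q\hat y)$ for every solution $\hat y$. Let $r\le M$ be the largest integer such that $Q_0,\dots,Q_{r-1}$ are linearly independent over $\C(x)$, and let $\mathcal Q$ be the $r\times M$ matrix with these rows. Its entries lie in $\O[x]$ and have length at most $e^{cH+O(\log H)}$.

Since $Q_r$ depends linearly on the preceding rows, all the functions $Q\hat y$ satisfy one linear differential equation of order $r$. They therefore form a $\C$-vector space of dimension $r'\le r$. Choose a basis $\varphi_1=Qy,\varphi_2,\dots,\varphi_{r'}$ of this space, and let $W$ be the matrix of the functions $(T\frac d{dx})^i\varphi_l$, for $0\le i<r$ and $1\le l\le r'$. As $T(\xi)\ne0$, the system has a fundamental matrix $\mathcal Y$ that is holomorphic and invertible at $\xi$. We have $\mathcal Q\mathcal Y=W\Lambda$ for a constant matrix $\Lambda$, that is,
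$$
\mathcal Q=W\Lambda\mathcal Y^{-1}.
$$
Comparing ranks gives $r'=r$. The first column of $W$ vanishes at $\xi$ to order at least $\ord_\xi(Qy)-M$. Hence so does $\det W$, and so does every $r\times r$ minor of $\mathcal Q$. One of these minors is non-zero, and its length is at most $e^{McH+O(\log H)}$. We conclude by~\eqref{eq:roots}.
\end{proof}

Let $\mathbf g$ be the column vector of all monomials of degree at most $A$ in the entries of $Z$. By~\eqref{eq:Z}, it satisfies a system whose matrix, multiplied by $T$, has entries in $\O[x]$. Expanding $P_{j_0}$ along the monomials $u(\w,\ba)$ allowed by Lemma~\ref{lem:aux}(a), we get
$$
\varphi=\sum_u Q_u\cdot\big((\partial u)(\w_L,\ba_L)\,\mathbf g\big),
$$
where the $Q_u$ are row vectors over $\O[x]$, with entries of degree less than $H$ and length at most $e^{c_1H}$. The vectors $(\partial u)(\w_L,\ba_L)\,\mathbf g$ together form a solution of a direct sum of copies of the system satisfied by $\mathbf g$. This direct sum is independent of $H$ and has bounded size. The large numbers $(\partial u)(\w_L,\ba_L)$ occur only in the solution, on which Lemma~\ref{lem:mult} puts no condition. That lemma gives
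\begin{equation}\label{eq:kappa}
\kappa h\le c_2H.
\end{equation}
In particular $\kappa\le c_2H$, since $h\ge1$.

\subsection{An upper bound for $|\gamma|$}

Let $r_1>0$ be such that the $\Theta_i$ converge in a neighbourhood of the polydisk $|w_i|\le r_1$. For $H$ large, the coordinates of $[R]$ are at most $e^{2c_1H}$ in modulus when $|w_i|\le r_1$, $|a_i|\le1$ and $|x|\le r_0$. By Cauchy's inequalities, the coefficient of a monomial of total degree $i$ in $\w$ and of degree $l$ in $x$ has modulus at most $e^{2c_1H}r_1^{-i}r_0^{-l}$.

We apply $\partial$ to $[R]$ term by term, and evaluate at $(\w_L,\ba_L,x)$ with $|x|\le3|\xi|$. Recall that $NL=Hh$. By~\eqref{eq:liouville} and Lemma~\ref{lem:mahler}(c), each monomial in $\ba$ contributes a factor at most $e^{D\nu LN}=e^{D\nu Hh}$. By Lemma~\ref{lem:aux}(b), there are two kinds of terms. Apart from the factor $e^{2c_1H+D\nu Hh}$, those divisible by $x^{\lambda H}$ contribute $O(e^{-\lambda Hh/(2\delta)})$, by~\eqref{eq:hlarge}. The others remain divisible by some $w_i^{(\lambda-1)N}$ after differentiation, and contribute $O(e^{-(\lambda-1)Hh})$, by Lemma~\ref{lem:mahler}(b). As $\lambda-1\ge\lambda/(2\delta)$, we deduce from~\eqref{eq:special} that the coordinates of $[\psi^{j_0}S]$ are $O(\varepsilon)$ on the disk $|x|\le3|\xi|$, where
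$$
\log\varepsilon=-\Big(\frac{\lambda}{2\delta}-D\nu\Big)Hh+2c_1H.
$$

Fix a circle centred at $0$, of radius between $2|\xi|$ and $3|\xi|$, on which none of $\Gamma_0,\dots,\Gamma_{d-1}$ has a pole. These matrices do not depend on $H$, and $S$ has degree at most $N-j_0$ in $X$. By~\eqref{eq:Gamma}, the coordinates of $[S]$ are $O(\varepsilon)$ on this circle. They are holomorphic for $|x|\le r_0$, so by the maximum principle they are $O(\varepsilon)$ for $|x|\le2|\xi|$.

We now use the relation. By~\eqref{eq:vanish}, for $|t|<|\xi|$,
$$
\Delta(x)\varphi(x)=\Delta(x)S(x,Z(x))=\sum_{l\le m_N}[S]_l(x)\,g_l(Z(x)).
$$
Fix a circle centred at $\xi$, of radius between $|\xi|/4$ and $|\xi|/2$, on which $\Delta$ does not vanish. On this circle $\varphi=O(\varepsilon)$, so Cauchy's inequality gives $\gamma=O\big(\varepsilon\,(4/|\xi|)^\kappa\big)$. By~\eqref{eq:liouville}, $\log(1/|\xi|)\le\delta h$. Together with~\eqref{eq:kappa}, this yields, for $H$ large,
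\begin{equation}\label{eq:upper}
\log|\gamma|\le-\Big(\frac{\lambda}{2\delta}-D\nu\Big)Hh+c_3H.
\end{equation}

\subsection{The height of $\gamma$, and the end of the proof}

By~\eqref{eq:Y}, the coefficient of $t^l$ in an entry of $Y$ is $T(\xi)^{-l}$ times the value at $\xi$ of an entry of $T^lB_l/l!$. A monomial of degree at most $A$ in the entries of $Z$ is a polynomial in the entries of $Y$, with integer coefficients, bounded length and degree at most $sA$. For $l\le\kappa$, its coefficient of $t^l$ is therefore of the form
$$
e_\kappa^{-sA}\,T(\xi)^{-l}\,G(\xi),
$$
where $G\in\O[x]$ has degree at most $\tau l$ and length at most $e^{c_4(\kappa+1)}$. Here we used Theorem~\ref{thm:CC}.

Now $\gamma$ is the coefficient of $t^\kappa$ in $(\partial P_{j_0})(\w_L,\ba_L,\xi+t,Z)$. It follows that $e_\kappa^{sA}\gamma$ is the value at $(\w_L,\ba_L,\xi,T(\xi)^{-1})$ of a polynomial with coefficients in $\O$ and of length at most $e^{c_5H}$. Its degree is at most $N$ in each of the first $2\nu$ variables, at most $H+\tau\kappa$ in the next one, and at most $\kappa$ in the last one. We have $h(T(\xi))\le c_6h$. From~\eqref{eq:hpoly}, Lemma~\ref{lem:mahler}(c) and~\eqref{eq:kappa}, we obtain
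\begin{equation}\label{eq:height}
h(\gamma)\le2\nu^2NL+Hh+c_7H=(2\nu^2+1)Hh+c_7H.
\end{equation}

As $\gamma\in\K^*$, inequality~\eqref{eq:liouville} gives $\log|\gamma|\ge-Dh(\gamma)$. We combine this with~\eqref{eq:upper} and~\eqref{eq:height}, and divide by $H$:
$$
\Big(\frac{\lambda}{2\delta}-D(2\nu^2+\nu+1)\Big)h\le c_3+Dc_7.
$$
By~\eqref{eq:lambda}, the left-hand side is equal to $h$. Thus $h$ is bounded in terms of $F_1,\dots,F_n$ and $\delta$, and Theorem~\ref{thm:main} is proved.\qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:lift}]
We use multi-index notation. Among the monomials $F^\beta$ of degree at most $\delta$ in $F_1,\dots,F_n$, choose a basis $F^{\beta_1},\dots,F^{\beta_r}$ of their span over $\Qbar(x)$. These $G$-functions are linearly independent over $\C(x)$, since their coefficients are algebraic. They remain so over the algebraic closure of $\C(x)$, since $\C(x,F_1,\dots,F_n)$ is a regular extension of $\C(x)$. Write
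$$
\Delta(x)F^\beta=\sum_{j=1}^rv_{\beta,j}(x)F^{\beta_j}\qquad(|\beta|\le\delta),
$$
with $\Delta,v_{\beta,j}\in\Qbar[x]$ and $\Delta\ne0$. If $h(\xi)$ is large, then $\Delta(\xi)\ne0$. Writing $P=\sum_\beta P_\beta X^\beta$, the assumed relation becomes
$$
\sum_{j=1}^r\Big(\sum_\beta P_\beta v_{\beta,j}(\xi)\Big)F^{\beta_j}(\xi)=0.
$$
The inner sums belong to $\M_{\delta'}$, for some $\delta'\ge\delta$ depending only on $\delta$ and the $F_i$. By Theorem~\ref{thm:main}, they all vanish when $h(\xi)$ is large. The polynomial
$$
Q=\frac1{\Delta(\xi)}\sum_\beta P_\beta\Big(\Delta(x)X^\beta-\sum_{j=1}^rv_{\beta,j}(x)X^{\beta_j}\Big)
$$
then has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:auto}]
The first assertion is Theorem~\ref{thm:main} for the functions $1$ and $F$. For the second, note that there are only finitely many automata with at most $m$ states and $m$ input letters, if the output function is disregarded. For each state of each of them, the generating series of the set of integers leading to that state is an $M$-function with coefficients in $\{0,1\}$ \cite{Co}. A number generated in base $a\ge2$ by such an automaton is a $\Q$-linear combination of $1$ and of the values at $1/a$ of these finitely many series. It therefore belongs to $\M_{\delta'}$ for some $\delta'$ depending only on $m$, and the first assertion applies.
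\end{proof}

\section{Some remarks}

No step of the proof is ineffective. The number $h_0$ can be computed from $\delta$, the field $\K_0$, the system $y'=By$, the radius $r_0$, and the constants $C$ in the definition of $G$-functions and in Theorem~\ref{thm:CC}. The heights of the Mahler equations and of the points $\alpha$ only affect how large $H$ has to be. This is the source of the uniformity in Theorem~\ref{thm:main}.

The Mahler equations are used only through Lemma~\ref{lem:mahler}. The theorem therefore holds for any numbers $\mu_i$ satisfying the conclusion of that lemma, with $h_0$ depending also on $\nu$.

The constant $c_2$ in~\eqref{eq:kappa} grows with the number of monomials in $(\w,\ba)$, so the method does not give a threshold independent of $\delta$. In particular, we do not prove that any given value $F(1/b)$ lies outside the whole algebra $\M$. Such a statement would contain the transcendence of $F(1/b)$.

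\section{Examples}

$\bullet$ The series $f(z)=\sum_{k\ge0}z^{2^k}$ satisfies
$$
zf(z)-(1+z)f(z^2)+f(z^4)=0,
$$
so the numbers $\theta_a=\sum_{k\ge0}a^{-2^k}$, for integers $a\ge2$, all have complexity at most $2$. They are transcendental~\cite{Ma}. Let us apply Theorem~\ref{thm:main} to the powers $1,\mathrm{Li}_2,\dots,\mathrm{Li}_2^\delta$ of the dilogarithm $\mathrm{Li}_2(x)=\sum_{l\ge1}x^l/l^2$. We obtain an integer $b_0(\delta)$ such that
$$
P\big(\theta_a,\mathrm{Li}_2(1/b)\big)\ne0
$$
for all $b\ge b_0(\delta)$, all $a\ge2$ and all non-zero $P\in\Q[X_1,X_2]$ of degree at most $\delta$. In particular, for $b\ge b_0(2)$, the numbers $\mathrm{Li}_2(1/b)+\theta_a$, $\theta_a\mathrm{Li}_2(1/b)$ and $\mathrm{Li}_2(1/b)/\theta_a$ are irrational for every $a\geq2$.

\medskip

$\bullet$ Linear independence over $\C(x)$ would not be a sufficient hypothesis in Theorem~\ref{thm:main}. The $G$-functions $1$ and $\sqrt{1+x}$ are linearly independent over $\C(x)$. However, the points $\xi=(2b+1)/b^2$, for $b\ge27$, are $3$-small and of unbounded height, and $\sqrt{1+\xi}=1+1/b$.

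\medskip

$\bullet$ Some restriction on $\xi$ is also necessary. Beukers and Wolfart~\cite{BW} showed that the transcendental $G$-function ${}_2F_1(\frac1{12},\frac5{12};\frac12;x)$ takes the value $\frac34\sqrt[4]{11}$ at $x=1323/1331$, and this value belongs to $\M_4$.

\end{document}
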